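\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thmCite}{Theorem}
\renewcommand{\thethmCite}{\Alph{thmCite}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Large Deviations of SLE$_\kappa(\rho)$:\\ A Short Proof Without Return Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krusell's large deviation principle for chordal and radial SLE$_\kappa(\rho)$, as $\kappa\to0+$, in the Hausdorff topology and for every $\rho>-2$. Earlier arguments pass from finite to infinite time by bounding the probability that the curve retreats after approaching its target. We replace these bounds by a differential inequality for the Loewner flow of one interior point. The same computation covers the chordal and radial settings, and it applies both to SLE$_\kappa(\rho)$ and to curves of finite $\rho$-Loewner energy.
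\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
The Loewner equation describes a simple curve $\gamma$, growing from the boundary of a simply connected domain, by a continuous real-valued driving function $w$. Write $\gamma_t=\gamma([0,t])$. For a curve from $0$ to $\infty$ in the upper half-plane $\H$ (the chordal setting), or from $1$ to $0$ in the unit disk $\D$ (the radial setting), the normalized conformal maps $g_t$ which remove $\gamma_t$ satisfy, in the capacity parametrization,
\begin{equation}\label{eq:loewner}
\partial_tg_t(z)=\frac{2}{g_t(z)-w_t}\qquad\text{or}\qquad
\partial_tg_t(z)=g_t(z)\frac{e^{iw_t}+g_t(z)}{e^{iw_t}-g_t(z)},
\end{equation}
respectively, with $g_0(z)=z$. The choice $w=\sqrt\kappa B$, where $B$ is a standard Brownian motion, gives SLE$_\kappa$. Adding a drift of strength $\rho$, exerted by a marked boundary point, gives SLE$_\kappa(\rho)$.

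Wang \cite{W19} identified the Dirichlet energy of $w$ as the rate function of chordal SLE$_\kappa$ as $\kappa\to0+$, and Peltola and Wang \cite{PW24} proved a large deviation principle (LDP) for the entire curve in the Hausdorff topology. Krusell \cite{K24} introduced the $\rho$-Loewner energy and proved the corresponding LDP for chordal and radial SLE$_\kappa(\rho)$ with $\rho>-2$. LDPs in finer topologies have since been obtained for chordal and radial SLE$_\kappa$ \cite{AP25}, for chordal SLE with force points of non-negative weights \cite{CHW26}, and for multiple curves \cite{AP25,CHW26,AHP26}.

In \cite{PW24,K24,AP25,CHW26,AHP26}, the passage to infinite time rests on return (or escape) probability estimates of the type studied by Field and Lawler \cite{FL15}. These are the longest part of the proof for SLE$_\kappa(\rho)$. In \cite[Appendix A]{K24} they are deduced from estimates for SLE$_\kappa$ by controlling Radon--Nikodym derivatives scale by scale. The chordal and radial cases need different arguments, and each has a separately proved counterpart for the energy.

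In this paper we show that the LDP of \cite{K24} can be proved without return probabilities.

\subsection{Main results}
\paragraph{The $\rho$-Loewner energy.}
Let $a$ be the starting point, $b$ the reference point, and $c$ the force point on the boundary of the domain $D$. Both SLE$_\kappa(\rho)$ and its energy are defined by conformal invariance, and M\"obius maps preserve the Hausdorff topology on the sphere. It is therefore enough to consider the following two settings, to each of which we attach a number $k$ and functions $H$ and $K$:
\[
\begin{array}{l|c|c|c|c|c}
 & (D,a,b) & c & k & H(x) & K(x)\\ \hline
\text{chordal} & (\H,0,\infty) & x_0\in\R\setminus\{0\} & 0 & 2/x & x^2/4\\
\text{radial} & (\D,1,0) & e^{ix_0},\ x_0\in(0,2\pi) & 1 & \cot(x/2) & \sin^2(x/2)
\end{array}
\]
Let $\chi$ be the spherical distance, normalized so that $\chi(z,z')\le|z-z'|$, and let $d^h$ be the associated Hausdorff distance. We reserve $\dist$ for Euclidean distance. Let $\mathcal X$ be the space of simple curves in $D$ from $a$ to $b$, viewed as compact sets containing their endpoints, with the metric $d^h$.

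\begin{definition}[\cite{K24}]
Let $\gamma\in\mathcal X$ be parametrized by capacity on $[0,T_\gamma)$, with driving function $w$. Define the continuous function $X$, with $X_0=x_0$, by $g_t(c)=X_t+w_t$ in the chordal setting and $g_t(c)=e^{i(X_t+w_t)}$ in the radial setting. The $\rho$-Loewner energy of $\gamma$ is
\[
I_\rho(\gamma)=\frac12\int_0^{T_\gamma}\Big(\dot w_t+\frac\rho2H(X_t)\Big)^2dt
\]
if $w$ is locally absolutely continuous, and $I_\rho(\gamma)=\infty$ otherwise.
\end{definition}

\paragraph{Large deviation principle.}
We prove the following theorem. The cases $\rho_\kappa=\rho$ and $\rho_\kappa=\kappa+\rho$ are \cite[Theorems 1 and 5]{K24}.

\begin{theorem}[LDP]\label{thm:ldp}
Let $\rho_\kappa\to\rho>-2$ as $\kappa\to0+$, and let $\gamma^\kappa$ be a chordal or radial SLE$_\kappa(\rho_\kappa)$ from $a$, with reference point $b$ and force point $c$. Then $I_\rho:\mathcal X\to[0,\infty]$ has compact sub-level sets, and for all open $O\subset\mathcal X$ and closed $F\subset\mathcal X$,
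\[
\liminf_{\kappa\to0+}\kappa\log\P[\gamma^\kappa\in O]\ge-\inf_OI_\rho,\qquad
\limsup_{\kappa\to0+}\kappa\log\P[\gamma^\kappa\in F]\le-\inf_FI_\rho.
\]
\end{theorem}

\paragraph{Idea of the proof.}
In the Hausdorff topology it does no harm if the curve returns, after time $T$, to places close to $\gamma_T$. We only have to exclude that it visits new places far from $b$. Such a visit lowers the conformal radius at a nearby interior point $z$ by a definite factor, and this event can be read off from the flow of $z$ alone. In the chordal setting, with $Y_t=\Im g_t(z)$ and $\theta_t=\arg(g_t(z)-w_t)$, the key observation is that
\[
\mu Y_t^2+X_t^2\sin^2\theta_t
\]
is a Lyapunov function when the constant $\mu$ is large. Since $|X_t|\to\infty$, it forces $\sin\theta_t$ to become small, and its dissipation bounds the remaining loss of conformal radius. This is carried out in Section \ref{section:tail}. In Section \ref{section:ldp} we deduce Theorem \ref{thm:ldp} directly from Schilder's theorem.

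\begin{remark}
Several ingredients come from earlier work. The division into a finite-time statement and a tail estimate, and the continuity property in Lemma \ref{lemma:continuity}, follow \cite{PW24}. The common notation $H,K$ and the use of $\log K(X_t)$ to keep the force point away are from \cite{K24}. Following the angle and the conformal radius at an interior point goes back to \cite{RS05}. Differential inequalities for finite-energy drivers appear in \cite{FS17,W19,K24}, and \cite{FS17} treats such drivers in parallel with Brownian ones. What is new here, to our knowledge, is Lemma \ref{lemma:lyapunov} and its use in place of return estimates.
\end{remark}

\begin{remark}
The argument is specific to the Hausdorff topology. It does not give the return probability estimates themselves, nor the finer topologies of \cite{AP25,CHW26,AHP26}.
\end{remark}

\section{Preliminaries}
Besides basic Loewner theory (see \cite[Chapter 4]{La05}), Koebe's theorem, and It\^o calculus, we use only Theorems \ref{thm:MR}, \ref{thm:SLE}, and \ref{thm:schilder} below.

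\subsection{The chordal and radial Loewner equations}
We say that $w$ generates a simple curve if there is a continuous injective $\gamma$, with $\gamma(0)=a$ and $\gamma(t)\in D\setminus\{b\}$ for $t>0$, such that $g_t$ maps $D\setminus\gamma_t$ onto $D$ for all $t$. In that case, the solution of \eqref{eq:loewner} started at a finite point $z\in\overline D$ exists precisely until $\tau_z=\inf\{t:z\in\gamma_t\}$.

\begin{thmCite}[{\cite{MR05}; see also \cite{Li05}}]\label{thm:MR}
In both settings there is a $C_0>0$ such that every driving function on $[0,T]$ with $|w_t-w_s|\le C_0|t-s|^{1/2}$ for all $s,t$ generates a simple curve.
\end{thmCite}

If $w$ is locally absolutely continuous and $\dot w\in L^2_{\mathrm{loc}}$, then the Cauchy--Schwarz inequality gives this H\"older bound on all sufficiently short subintervals of $[0,T]$. Composing the corresponding slit maps, we see that $w$ generates a simple curve.

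We now record the equations for the flow of an interior point. Let $m(y)=-K(iy)$, which equals $y^2/4$ or $\sinh^2(y/2)$. For $\zeta=x+iy$ and $m=m(y)$ we have the elementary identities
\begin{gather}
H=K'/K,\qquad H^2+k=1/K=-2H',\qquad (m')^2=m(1+km),\qquad m''=\tfrac12+km,\label{eq:id1}\\
|K(\zeta)|=K(x)+m,\qquad \Re K(\zeta)=K(x)-m+2kmK(x),\qquad \Im H(\zeta)=-\frac{m'}{|K(\zeta)|}.\label{eq:id2}
\end{gather}
Suppose that $w$ generates a simple curve, and fix $z\in D\setminus\{b\}$. For $t<\tau_z$, write $g_t(z)=\xi_t$ in the chordal setting and $g_t(z)=e^{i\xi_t}$, with $\xi$ continuous, in the radial setting. Both equations in \eqref{eq:loewner} then read $\dot\xi_t=H(\zeta_t)$, where $\zeta_t=\xi_t-w_t$. Set
\[
u_t+iv_t=H(\zeta_t),\qquad m_t=m(\Im\zeta_t),\qquad S_t=\frac{m_t}{|K(\zeta_t)|}\in(0,1].
\]
(In the chordal setting, $S_t=\sin^2\theta_t$.) Since $\partial_t\Im\zeta_t=v_t$, \eqref{eq:id1} and \eqref{eq:id2} give
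\begin{equation}\label{eq:m}
v_t^2=\frac{m_t(1+km_t)}{|K(\zeta_t)|^2},\qquad \dot m_t=-(1+km_t)S_t=-m_t\frac{v_t^2}{S_t}.
\end{equation}
Let $\Upsilon_t=\Upsilon_t(z)$ be the conformal radius of $D\setminus\gamma_t$ at $z$, that is, $2\Im g_t(z)/|g_t'(z)|$ or $(1-|g_t(z)|^2)/|g_t'(z)|$. Up to a factor independent of $t$, it equals $m'(\Im\zeta_t)/|\partial\xi_t/\partial\xi_0|$. As $\partial_t\log|\partial\xi_t/\partial\xi_0|=\Re H'(\zeta_t)$, we obtain
\begin{equation}\label{eq:crad}
\partial_t\log\Upsilon_t=-\frac{1+2km_t}{2|K(\zeta_t)|}+\frac{\Re K(\zeta_t)}{2|K(\zeta_t)|^2}=-v_t^2.
\end{equation}
Finally, by the Schwarz lemma and Koebe's theorem,
\begin{equation}\label{eq:koebe}
\dist(z,\partial D\cup\gamma_t)\le\Upsilon_t(z)\le4\dist(z,\gamma_t).
\end{equation}

\subsection{SLE$_\kappa(\rho)$ processes}
Given $\beta>0$ and a continuous $f:[0,\infty)\to\R$ with $f_0=0$, consider
\begin{equation}\label{eq:drive}
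X_t=x_0+\beta\int_0^tH(X_s)ds-f_t,\qquad w_t=f_t-(\beta-1)\int_0^tH(X_s)ds.
\end{equation}
On each set $\{x\in\R:K(x)\ge\eta\}$, $\eta>0$, the function $H$ is bounded and Lipschitz. Hence there is a unique solution on a maximal interval $[0,\sigma)$, and $\sigma<\infty$ is possible only if $\inf_{t<\sigma}K(X_t)=0$. Since $\partial_t(X_t+w_t)=H(X_t)$, the function $X+w$ is the Loewner flow of the force point. For $f=\sqrt\kappa B$ and $\beta=1+\rho/2$, the process $w$ is by definition the driving process of SLE$_\kappa(\rho)$.

\begin{thmCite}[{\cite{RS05}, \cite[Theorem 1.3]{MS16}, \cite[Proposition 3.30]{MS17}}]\label{thm:SLE}
If $0<\kappa<\min(4,2(\rho+2))$, then the driving process of SLE$_\kappa(\rho)$ almost surely generates a simple curve, and this curve tends to $b$.
\end{thmCite}

\begin{remark}
As in \cite{K24}, Theorem \ref{thm:SLE} is needed to state Theorem \ref{thm:ldp}, since it says that $\gamma^\kappa\in\mathcal X$. The convergence to $b$ enters none of our estimates. Without it, the proof below gives the LDP for the closure of $\gamma^\kappa([0,\infty))\cup\{b\}$ in the space of all compact sets.
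\end{remark}

Let $E(f)=\frac12\int_0^\infty\dot f_t^2dt$ if $f$ is locally absolutely continuous, and $E(f)=\infty$ otherwise. The set $\mathcal E_M=\{f:f_0=0,\ E(f)\le M\}$ is compact for locally uniform convergence, by the Arzel\`a--Ascoli theorem and the lower semicontinuity of $E$.

From now on $\rho$ and $\rho_\kappa$ are as in Theorem \ref{thm:ldp}, and we fix $\vare\in(0,1/4]$ with $2\vare<1+\rho/2<1/\vare$. We study \eqref{eq:drive} in two cases at once.
\begin{itemize}
\item \emph{The deterministic case:} $E(f)<\infty$ and $\beta=1+\rho/2$. Here we set $\kappa=0$, and It\^o's formula means the chain rule for absolutely continuous functions.
\item \emph{The random case:} $f=\sqrt\kappa B$ and $\beta=1+\rho_\kappa/2$. Here $\kappa>0$ is always taken so small that $\kappa\le\vare$ and $2\vare\le\beta\le1/\vare$.
\end{itemize}
Lemma \ref{lemma:force} will show that $\sigma=\infty$. In the deterministic case we then have $\dot w\in L^2_{\mathrm{loc}}$, so $w$ generates a simple curve, which we denote by $\gamma^f$.

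\subsection{Large deviations for Brownian motion}
Let $C_0([0,T])$ be the space of continuous functions on $[0,T]$ vanishing at $0$, with the supremum norm. For $f\in C_0([0,T])$, let $E_T(f)=E(f_{\cdot\wedge T})$.

\begin{thmCite}[{Schilder; \cite[Theorem 5.2.3]{DZ10}}]\label{thm:schilder}
As $\kappa\to0+$, the processes $\sqrt\kappa B|_{[0,T]}$ satisfy the LDP in $C_0([0,T])$ with good rate function $E_T$.
\end{thmCite}

The two cases are linked by the classical exponential martingale inequality. Let $\psi$ be continuous on $[0,\tau)$. In the random case, assume that $\psi$ is adapted and that $\tau$ is an increasing limit of stopping times $\tau_n<\tau$, as is true for the lifetimes $\sigma$ and $\tau_z$. Define
\[
G(\psi)=\sup_{t<\tau}\bigg(\int_0^t\psi_s\,df_s-\frac12\int_0^t\psi_s^2\,ds\bigg).
\]

\begin{lemma}\label{lemma:exp}
In the deterministic case, $G(\psi)\le E(f)$. In the random case, $\P[G(\psi)>M]\le e^{-M/\kappa}$ for all $M>0$.
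\end{lemma}
\begin{proof}
The first claim follows from $\psi\dot f-\frac12\psi^2\le\frac12\dot f^2$. For the second, $\exp(\frac1\kappa\int_0^t\psi\,df-\frac1{2\kappa}\int_0^t\psi^2ds)$, stopped at $\tau_n$, is a positive local martingale started at $1$. It therefore exceeds $e^{M/\kappa}$ with probability at most $e^{-M/\kappa}$. Now let $n\to\infty$.
\end{proof}

\section{Tail estimates}\label{section:tail}
For a curve $\gamma$ we write $\hat\gamma_T=\gamma_T\cup\{b\}$. This section is devoted to the following proposition.

\begin{proposition}\label{prop:tail}
Let $M>0$ and $\delta\in(0,1)$. There is a $T$, independent of $\kappa$, such that
\begin{enumerate}[label=(\alph*)]
\item $\chi(\gamma^f(t),b)\le\delta$ for all $f\in\mathcal E_M$ and $t>T$,
\item $\P[d^h(\gamma^\kappa,\hat\gamma^\kappa_T)>\delta]\le3e^{-M/\kappa}$.
\end{enumerate}
\end{proposition}

\subsection{The force point}
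Set $h_t=H(X_t)$ and $\Lambda_t=e^{kt/2}K(X_t)$. It\^o's formula, \eqref{eq:id1}, and \eqref{eq:drive} give
\begin{equation}\label{eq:Lambda}
d\log\Lambda=\Big(\beta h^2+\frac k2-\frac\kappa4(h^2+k)\Big)dt-h\,df.
\end{equation}

\begin{lemma}\label{lemma:force}
If $G(\vare h)\le M$ and $G(-\vare h)\le M$, then $\sigma=\infty$ and
\begin{equation}\label{eq:growth}
\Lambda_t\ge c_M\,t^{\vare^2/2}\qquad\text{for all }t\ge0,
\end{equation}
where $c_M>0$ depends only on $M$, $\vare$, and $x_0$. In particular, this holds for every $f\in\mathcal E_M$. In the random case it holds with probability at least $1-2e^{-M/\kappa}$, and $\sigma=\infty$ almost surely.
\end{lemma}
\begin{proof}
Let $A_t=\int_0^t(h_s^2+k)ds=\int_0^tds/K(X_s)$. The assumption gives $|\int_0^th\,df|\le\frac\vare2A_t+M/\vare$. The coefficients $\beta-\kappa/4$ of $h^2$ and $1/2-\kappa/4$ of $k$ in \eqref{eq:Lambda} both lie in $[3\vare/2,1/\vare]$. Hence
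\[
\Lambda_0e^{-M/\vare}e^{\vare A_t}\le\Lambda_t\le\Lambda_0e^{M/\vare}e^{2A_t/\vare},\qquad t<\sigma.
\]
The lower bound keeps $K(X_t)$ away from $0$ on bounded time intervals, so $\sigma=\infty$. The upper bound gives
\[
t=\int_0^tK(X_s)\,dA_s\le\int_0^t\Lambda_s\,dA_s\le\Lambda_0e^{M/\vare}e^{2A_t/\vare}.
\]
Inserting this into the lower bound proves \eqref{eq:growth}. The remaining claims follow from Lemma \ref{lemma:exp}, the last one by letting $M\to\infty$.
\end{proof}

\subsection{An interior point}
Let $\mu=2(1+1/\vare)^2$. For $z\in D\setminus\{b\}$ and $t<\tau_z$, define
\begin{equation}\label{eq:Psi}
\Psi_t(z)=\mu e^{kt/2}m_t+\Lambda_tS_t+\int_0^t\Lambda_s(1-S_s)v_s^2\,ds.
\end{equation}
All three terms are non-negative, and $\Psi_0(z)>0$ depends on neither $f$ nor $\kappa$.

\begin{lemma}\label{lemma:lyapunov}
Let $\Psi^*(z)=\sup_{t<\tau_z}\Psi_t(z)$. In the deterministic case, $\Psi^*(z)\le e^{E(f)}\Psi_0(z)$. In the random case, $\P[\Psi^*(z)>L]\le(\Psi_0(z)/L)^{1/\kappa}$ for all $L>\Psi_0(z)$.
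\end{lemma}
\begin{proof}
We start with the first term of \eqref{eq:Psi}. We have $km\le(1+km)S$, because $|K(\zeta)|\le1+m$ when $k=1$. So \eqref{eq:m} gives
\begin{equation}\label{eq:first}
\partial_t(e^{kt/2}m)=e^{kt/2}\Big(\frac k2m-(1+km)S\Big)\le-\frac12e^{kt/2}S.
\end{equation}
Next consider $N=\Lambda S$. Since $d\zeta=H(\zeta)dt-dw$, It\^o's formula and \eqref{eq:id1} give
\[
d\log|K(\zeta)|=(u^2-v^2)dt-u\,dw-\frac\kappa4(u^2-v^2+k)dt.
\]
We have $\log N=\log\Lambda+\log m-\log|K(\zeta)|$ and $dw=df-(\beta-1)h\,dt$. With $\phi=u-h$, equations \eqref{eq:m} and \eqref{eq:Lambda} therefore yield
\[
\frac{dN}{N}=d\log N+\frac\kappa2\phi^2dt=\phi\,df+\Big(R-\frac{1-S}{S}v^2\Big)dt,
\]
where
\begin{align*}
R&=\beta h^2-(\beta-1)uh-u^2+\frac k2+\frac\kappa4(u^2-h^2-v^2)+\frac\kappa2\phi^2\\
&=-\Big(1-\frac{3\kappa}4\Big)\phi^2-\Big(1+\beta-\frac\kappa2\Big)\phi h+\frac k2-\frac\kappa4v^2.
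\end{align*}
Using $\kappa\le1/4$ and $(1+\beta)|\phi h|\le\frac14\phi^2+(1+\beta)^2h^2$, we find
\[
R\le-\frac12\phi^2+(1+\beta)^2(h^2+k)\le-\frac12\phi^2+\frac{\mu}{2K(X)}.
\]
As $N/K(X)=e^{kt/2}S$, this shows that
\begin{equation}\label{eq:second}
dN\le N\Big(\phi\,df-\frac12\phi^2dt\Big)+\frac\mu2e^{kt/2}S\,dt-\Lambda(1-S)v^2dt,
\end{equation}
in the sense that the difference of the two sides is a drift of the indicated sign. In $d\Psi$, the second term on the right of \eqref{eq:second} is absorbed by \eqref{eq:first}, and the third cancels against the integral in \eqref{eq:Psi}. Thus $d\Psi\le N(\phi\,df-\frac12\phi^2dt)$.

Set $\psi=N\phi/\Psi$. The It\^o correction for the logarithm is non-positive, and $N\le\Psi$, so
\[
d\log\Psi\le\frac{d\Psi}{\Psi}\le\psi\,df-\frac12\frac N\Psi\phi^2dt\le\psi\,df-\frac12\psi^2dt.
\]
Hence $\Psi^*(z)\le e^{G(\psi)}\Psi_0(z)$, and Lemma \ref{lemma:exp} gives both claims.
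\end{proof}

\begin{lemma}\label{lemma:distance}
Let $\gamma$ be the curve generated by $w$, and let $z\in D\setminus\hat\gamma_T$. Suppose that $\Psi^*(z)\le L$ and that $\Lambda_t\ge4L$ for all $t\ge T$. Then
\[
|\gamma(t)-z|\ge\tfrac18\dist(z,\partial D\cup\gamma_T)\qquad\text{for all }t\ge T.
\]
\end{lemma}
\begin{proof}
Let $T\le t<\tau_z$. The second term of \eqref{eq:Psi} shows that $S\le1/4$ on $[T,t]$. The third then shows that $3L\int_T^tv_s^2ds\le L$. By \eqref{eq:crad}, $\Upsilon_t\ge e^{-1/3}\Upsilon_T\ge\frac12\Upsilon_T$, and \eqref{eq:koebe} gives the claimed bound for such $t$. Since $\gamma$ is continuous, the bound also forces $\tau_z=\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}
Both statements remain true when $T$ is increased, so we may prove them separately.

\begin{proof}[Proof of (a)]
On $\{z\in D:\chi(z,b)>\delta\}$, the function $\Psi_0\le\mu m_0+\Lambda_0$ is bounded by a constant $C$. By Lemma \ref{lemma:lyapunov}, $\Psi^*\le L:=Ce^M$ on this set, for all $f\in\mathcal E_M$. Choose $T$ with $c_MT^{\vare^2/2}\ge4L$. If $z=\gamma^f(t)$ belonged to this set for some $t>T$, then $z\notin\hat\gamma^f_T$ because the curve is simple. Lemmas \ref{lemma:force} and \ref{lemma:distance} would give $|\gamma^f(t)-z|>0$, a contradiction.
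\end{proof}

\begin{proof}[Proof of (b)]
We apply Lemma \ref{lemma:lyapunov} to a countable net which becomes finer near $\partial D$. Let
\[
Q=\{z\in D:\chi(z,\{a,b\})>\delta\},\qquad r(z)=\min(\delta,\dist(z,\partial D)).
\]
If $Q$ is empty there is nothing to prove. From the definitions,
\[
m_0=\frac{\dist(z,\partial D)^2}{4|z|^k},\qquad S_0=\frac{\dist(z,\partial D)^2}{|z-a|^2}.
\]
Since $Q$ is bounded and stays away from $a$ and $b$, it follows that $\Psi_0\le Cr^2$ on $Q$ for some constant $C$. For $j\ge1$, let $\mathcal Z_j$ be a maximal $(2^{-j}/10)$-separated subset of $\{z\in Q:2^{-j}<r(z)\le2^{1-j}\}$. For large $j$ this set lies within distance $2^{1-j}$ of a fixed segment or circle, so $\#\mathcal Z_j=O(2^j)$. Therefore $\mathcal Z=\bigcup_j\mathcal Z_j$ satisfies
\[
\Sigma:=\sum_{z\in\mathcal Z}\Psi_0(z)<\infty,
\]
and every $p\in Q$ lies within distance $r(p)/10$ of a point of $\mathcal Z$.

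Let $L=e^M\Sigma$ and choose $T$ with $c_MT^{\vare^2/2}\ge4L$. By Lemma \ref{lemma:lyapunov} and $\kappa\le1$,
\[
\P[\exists z\in\mathcal Z:\Psi^*(z)>L]\le e^{-M/\kappa}\sum_{z\in\mathcal Z}\Big(\frac{\Psi_0(z)}{\Sigma}\Big)^{1/\kappa}\le e^{-M/\kappa}.
\]
Together with Lemma \ref{lemma:force}, this shows that outside an event of probability at most $3e^{-M/\kappa}$ we have $\Psi^*\le L$ on $\mathcal Z$ and $\Lambda\ge4L$ on $[T,\infty)$.

Suppose that these bounds hold and that $d^h(\gamma^\kappa,\hat\gamma^\kappa_T)>\delta$. Then some $p=\gamma^\kappa(t)$, $t>T$, satisfies $\chi(p,\hat\gamma_T^\kappa)>\delta$. In particular, $p\in Q$ and $\dist(p,\partial D\cup\gamma_T^\kappa)\ge r(p)$. Take $z\in\mathcal Z$ with $|p-z|\le r(p)/10$. Then $\dist(z,\partial D\cup\gamma^\kappa_T)\ge\frac9{10}r(p)$, and Lemma \ref{lemma:distance} gives $|p-z|\ge\frac9{80}r(p)>\frac1{10}r(p)$, a contradiction.
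\end{proof}

\section{The large deviation principle for SLE$_\kappa(\rho)$}\label{section:ldp}
It remains to combine Proposition \ref{prop:tail} with Schilder's theorem. For this we need continuity of the finite time curve, but only at functions $f$ of finite energy.

\subsection{Finite time curves}
\begin{lemma}\label{lemma:continuity}
Let $E(f)<\infty$ and $T,\delta>0$. There is an $\eta>0$ with the following property. If $|\beta'-(1+\rho/2)|<\eta$ and $\sup_{[0,T]}|f'-f|<\eta$, and if the driving function obtained from $(\beta',f')$ by \eqref{eq:drive} generates a simple curve $\gamma'$, then $d^h(\hat\gamma'_T,\hat\gamma^f_T)<\delta$.
\end{lemma}
\begin{proof}
Let $\beta_n\to1+\rho/2$ and $f^n\to f$ uniformly on $[0,T]$, with driving functions $w^n$ generating simple curves $\gamma^n$. It suffices to show that $\gamma^n_T\to\gamma_T^f$. Since $H$ is bounded and Lipschitz near $X([0,T])$, Gr\"onwall's lemma gives $w^n\to w$ uniformly on $[0,T]$. The non-empty compact subsets of the sphere form a compact space, so we may assume that $\gamma^n_T$ converges to a compact set $\Gamma\ni a$. We show that $\Gamma=\gamma^f_T$.

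Let $z\in\overline D\setminus\gamma^f_T$ be finite. The solution of \eqref{eq:loewner} started at $z$ stays away from the singularity on $[0,T]$. By continuous dependence, the same holds for $w^n$ and all starting points in a fixed neighborhood of $z$, when $n$ is large. Hence $z\notin\Gamma$. In the chordal setting also $\infty\notin\Gamma$. Indeed, the flow has speed at most $2$ while it is at distance at least $1$ from the singularity, so $\gamma^n_T\subset\{|z|\le\sup_{[0,T]}|w^n|+2T+1\}$. Thus $\Gamma\subset\gamma_T^f$.

Conversely, suppose that $p\in\gamma^f_T\setminus\Gamma$. Then $p\in D$, and there is an $\ell>0$ such that $\dist(p,\partial D\cup\gamma^n_T)\ge2\ell$ for large $n$. Choose $z\notin\hat\gamma^f_T$ with $|z-p|<\ell/4$. By \eqref{eq:koebe}, $\Upsilon_T(z)<\ell\le\Upsilon^n_T(z)$. However, the flows of $z$ converge uniformly on $[0,T]$, so \eqref{eq:crad} gives $\Upsilon^n_T(z)\to\Upsilon_T(z)$, a contradiction.
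\end{proof}

\subsection{Infinite time curves}
\begin{proof}[Proof of Theorem \ref{thm:ldp}]
We start with the rate function. If $E(f)<\infty$, then $\gamma^f(t)\to b$ by Proposition \ref{prop:tail}(a). Hence $\gamma^f\in\mathcal X$, and $I_\rho(\gamma^f)=E(f)$ by \eqref{eq:drive}. Conversely, let $\gamma\in\mathcal X$ have finite energy. Set $f_t=w_t+\frac\rho2\int_0^tH(X_s)ds$ for $t<T_\gamma$. If $T_\gamma<\infty$, then $f$ has a limit at $T_\gamma$, and we extend it by this constant. Then $E(f)=I_\rho(\gamma)$, and $\gamma=\gamma^f$ on $[0,T_\gamma)$ by uniqueness in \eqref{eq:drive}. Since $\gamma^f$ does not reach $b$ in finite time, $T_\gamma=\infty$ and $\gamma=\gamma^f$. We conclude that
\[
\{\gamma\in\mathcal X:I_\rho(\gamma)\le M\}=\{\gamma^f:f\in\mathcal E_M\}.
\]
On the compact set $\mathcal E_M$, the maps $f\mapsto\hat\gamma^f_T$ are continuous by Lemma \ref{lemma:continuity}, and they converge uniformly to $f\mapsto\gamma^f$ as $T\to\infty$ by Proposition \ref{prop:tail}(a). So $f\mapsto\gamma^f$ is continuous on $\mathcal E_M$, and the sub-level sets of $I_\rho$ are compact.

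Both probability bounds follow from one observation. Given $M>0$ and $\delta\in(0,1)$, take $T$ from Proposition \ref{prop:tail}, and let $\mathcal B_\kappa$ be the event in part (b), so that $\P[\mathcal B_\kappa]\le3e^{-M/\kappa}$. For $f\in\mathcal E_M$, let $U_f\subset C_0([0,T])$ be the open ball about $f|_{[0,T]}$ whose radius is the $\eta$ of Lemma \ref{lemma:continuity}. Comparing $\gamma^\kappa$, $\hat\gamma^\kappa_T$, $\hat\gamma^f_T$, and $\gamma^f$ in turn, we see that for all sufficiently small $\kappa$ (depending on $f$), almost surely
\begin{equation}\label{eq:close}
\sqrt\kappa B|_{[0,T]}\in U_f\ \text{ and $\mathcal B_\kappa$ does not occur}\quad\implies\quad d^h(\gamma^\kappa,\gamma^f)<3\delta.
\end{equation}

Let $O\subset\mathcal X$ be open, and let $\gamma^f\in O$ have finite energy. Take $M>E(f)$, and $\delta$ so small that $O$ contains the ball in $\mathcal X$ of radius $3\delta$ about $\gamma^f$. By \eqref{eq:close}, for small $\kappa$,
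\[
\P[\gamma^\kappa\in O]\ge\P[\sqrt\kappa B|_{[0,T]}\in U_f]-3e^{-M/\kappa}.
\]
By Theorem \ref{thm:schilder}, the first term on the right is at least $e^{-(E(f)+o(1))/\kappa}$. Hence $\liminf_{\kappa\to0+}\kappa\log\P[\gamma^\kappa\in O]\ge-I_\rho(\gamma^f)$, and optimizing over $\gamma^f$ gives the lower bound.

Let $F\subset\mathcal X$ be closed. We may assume that $F\neq\varnothing$ and $\inf_FI_\rho>0$. Take $0<M<\inf_FI_\rho$. The compact set $\{I_\rho\le M\}$ is disjoint from $F$, so we can choose $\delta$ such that the distance between the two sets exceeds $3\delta$. Finitely many of the balls $U_f$, $f\in\mathcal E_M$, cover the compact set $\{E_T\le M\}$. Let $U$ be their union. By \eqref{eq:close}, for small $\kappa$,
\[
\P[\gamma^\kappa\in F]\le\P[\sqrt\kappa B|_{[0,T]}\notin U]+3e^{-M/\kappa}.
\]
The complement of $U$ is closed and $E_T>M$ on it. So Theorem \ref{thm:schilder} gives $\limsup_{\kappa\to0+}\kappa\log\P[\gamma^\kappa\in F]\le-M$. Letting $M$ increase to $\inf_FI_\rho$ gives the upper bound.
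\end{proof}

\end{document}
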